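\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GG}{\mathcal{G}^{\rm SSP}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\trans}{^\top}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The strong spectral property for trees]{The strong spectral property for trees:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 15A18, 15B57}
\keywords{Strong spectral property; Tree; Inverse eigenvalue problem; Invariant subspace}

\begin{abstract}
Lin, Oblak and \v{S}migoc determined the trees all of whose symmetric matrices have the strong spectral property. We give a short, self-contained proof of their theorem. It rests on the observation that, for the trees in question, the matrices witnessing a failure of the property for $A$ form a space closed under multiplication by $A$.
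\end{abstract}

\maketitle

\section{Introduction}

For a simple graph $G$ on $n$ vertices, let $\cS(G)$ consist of the real symmetric $n\times n$ matrices whose nonzero off-diagonal entries sit exactly at the edges of $G$; the diagonal is arbitrary. The \emph{inverse eigenvalue problem} for $G$ asks which spectra occur in $\cS(G)$. A standard way to carry a solution from one graph to another is the strong spectral property of Barrett et al.~\cite{BFHHLS}.

\subsection{The Strong Spectral Property}

Given a real symmetric matrix $A$, put
\[
\cX(A)=\{X\in\R^{n\times n}: X=X\trans,\ A\circ X=I\circ X=0,\ AX=XA\},
\]
where $\circ$ is the entrywise product. For $A\in\cS(G)$, these are the symmetric matrices that commute with $A$ and vanish on the diagonal and on the edges of $G$. The matrix $A$ has the \emph{strong spectral property} (the \emph{SSP}) if $\cX(A)=\{0\}$. In that case its spectrum occurs for every supergraph of $G$ on the same vertices \cite{BFHHLS}.

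Lin, Oblak and \v{S}migoc \cite{LOS} introduced the class $\GG$ of graphs $G$ for which every matrix in $\cS(G)$ has the SSP; see \cite{ACFNSVV,KO} for later work on it. Their main result \cite[Theorem~4.3]{LOS} says that the trees in $\GG$ are the paths and the subdivisions of $K_{1,3}$. The hard part is to show that these trees do belong to $\GG$. In \cite{LOS} the entries of $X\in\cX(A)$ are eliminated in four phases, recorded by a growing sequence of supergraphs. Three forcing rules are needed, one of which depends on a family of $3h\times 3h$ determinants. Koljan\v{c}i\'{c} and Oblak \cite{KO} follow the same plan, with a further rule, for unicyclic graphs of girth three.

The proof below never examines an entry of $X$ at a pair of vertices more than two steps apart. We show that
\[
X\in\cX(A)\implies XA\in\cX(A).
\]
Whatever is proved about $X$ near the centre of the tree then holds for every $XA^k$ as well, and this forces $X=0$.

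To our knowledge, this use of multiplication by $A$ is new. The other ingredients are known, and we prove them where they are used. The construction in Section~\ref{sec:not} is a case of the barbell construction of \cite[Section~2]{LOS}, in a rank two form used for stars in \cite{BFHHLS}. The computation in Lemma~\ref{lem:closed} amounts to the first round of forcing along a path in \cite{LOS}. The spanning argument in Lemma~\ref{lem:span} is the familiar link between zero forcing and controllability \cite{BDHSY,MZC}. The three equations at a vertex of degree three appear for stars in \cite{BFHHLS}, and are the smallest case of the odd cycle rule of \cite[Section~3]{LOS}.

Section~\ref{sec:not} disposes of the trees outside $\GG$. Section~\ref{sec:local} contains two lemmas, from which the theorem is deduced in Section~\ref{sec:trees}. Section~\ref{sec:further}, which is not needed for the theorem, applies the same lemmas to the graphs of girth three from \cite{KO}.

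\subsection{Notation}

We write $N(v)$ for the set of neighbours of a vertex $v$, and $N[v]=N(v)\cup\{v\}$. A \emph{pendant path} of $G$ is a path $v_1,\ldots,v_m$ such that $v_1$ has degree one and $v_2,\ldots,v_{m-1}$ have degree two in $G$. To \emph{attach a path} to a vertex is to join that vertex by an edge to an end of a new path.

The entries of $A$, $B$, $X$ are $a_{uv}$, $b_{uv}$, $x_{uv}$, and $X[U]$ is the principal submatrix of $X$ on a vertex set $U$. The standard basis vectors of $\R^n$ are $\be_v$, and $\one_W=\sum_{v\in W}\be_v$.

\section{Trees that are not in $\GG$}\label{sec:not}

\begin{lemma}\label{lem:not}
If a tree $T$ has a vertex of degree at least four, or two vertices of degree three, then $T\notin\GG$.
\end{lemma}

\begin{proof}
In the first case, let $r=s$ be a vertex of degree at least four, and let $W_1,\ldots,W_4$ be the vertex sets of four components of $T-r$. In the second case, let $r\neq s$ have degree three, let $W_1,W_2$ be the vertex sets of the components of $T-r$ that miss $s$, and let $W_3,W_4$ be those of the components of $T-s$ that miss $r$. Either way, the sets $W_i$ are disjoint and no edge joins two of them. Exactly one edge leaves $W_i$; it ends at $r$ for $i=1,2$ and at $s$ for $i=3,4$.

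Form $A\in\cS(T)$ from the adjacency matrix of $T$ by setting $a_{vv}=-|N(v)\cap W_i|$ for $v\in W_i$. Then
\[
A\one_{W_1}=A\one_{W_2}=\be_r\quad\text{and}\quad A\one_{W_3}=A\one_{W_4}=\be_s,
\]
so $A$ annihilates $\bx=\one_{W_1}-\one_{W_2}$ and $\by=\one_{W_3}-\one_{W_4}$. The nonzero symmetric matrix $X=\bx\by\trans+\by\bx\trans$ vanishes on the diagonal and on the edges, and $AX=XA=0$. Hence $A$ does not have the SSP.
\end{proof}

\section{Local conditions and multiplication by $A$}\label{sec:local}

Let $A\in\cS(G)$ and $X\in\cX(A)$, and put $B=XA$. As $A$ and $X$ are commuting symmetric matrices, $B$ is symmetric and commutes with $A$. Its diagonal entries $b_{vv}=\sum_w x_{vw}a_{vw}$ are zero because $A\circ X=0$. So $B\in\cX(A)$ as soon as $B$ vanishes on the edges. For an edge $\{u,v\}$ we have $x_{uu}=x_{uv}=0$, and therefore
\begin{equation}\label{eq:edge}
b_{uv}=\sum_{w\in N(v)\setminus\{u\}}x_{uw}a_{wv}.
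\end{equation}

\begin{lemma}\label{lem:closed}
Let $A\in\cS(G)$ and $X\in\cX(A)$. Then $B=XA$ vanishes on the edges of every pendant path. In particular, if each edge of $G$ lies on a pendant path, then $XA\in\cX(A)$.
\end{lemma}

\begin{proof}
If $N(v)=\{u\}$, the sum \eqref{eq:edge} is empty, so $b_{uv}=0$. If $N(v)=\{u,w\}$, then \eqref{eq:edge} gives $b_{uv}=x_{uw}a_{wv}$ and $b_{wv}=x_{uw}a_{uv}$, so $b_{uv}=0$ implies $b_{wv}=0$. Thus $B$ vanishes on the first edge of a pendant path, and then on each following edge.
\end{proof}

\begin{lemma}\label{lem:span}
Let $G$ be obtained from a graph with vertex set $U$ by attaching at most one path to each vertex, and let $A\in\cS(G)$. If every $X\in\cX(A)$ satisfies $XA\in\cX(A)$ and $X[U]=0$, then $A$ has the SSP.
\end{lemma}

\begin{proof}
Let $X\in\cX(A)$. All the matrices $XA^k$ lie in $\cX(A)$, so
\[
(A^k\be_u)\trans X(A^l\be_w)=(XA^{k+l})_{uw}=0\qquad(u,w\in U,\ k,l\geq0).
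\]
To conclude that $X=0$, it suffices to show that the $A$-invariant space $K=\operatorname{span}\{A^k\be_u:u\in U,\ k\geq0\}$ is all of $\R^n$.

Suppose $v'$ is a neighbour of $v$, and $\be_w\in K$ for all $w\in N[v]\setminus\{v'\}$. Then $K$ contains $A\be_v=\sum_{w\in N[v]}a_{wv}\be_w$, and $a_{v'v}\neq0$ gives $\be_{v'}\in K$. Starting in $U$ and moving outwards along each attached path, we obtain $\be_w\in K$ for every vertex $w$.
\end{proof}

\section{Trees}\label{sec:trees}

\begin{theorem}[Lin, Oblak and \v{S}migoc]\label{thm:trees}
A tree $T$ belongs to $\GG$ if and only if all its vertices have degree at most three and at most one of them has degree three.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:not}. Assume that it holds, and let $z$ be a vertex of maximum degree. All other vertices have degree at most two. Hence every edge lies on a pendant path ending at $z$, and $T$ is obtained from the star on $U=N[z]$ by attaching at most one path to each vertex.

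Let $A\in\cS(T)$ and $X\in\cX(A)$. Lemma~\ref{lem:closed} gives $B=XA\in\cX(A)$, so by Lemma~\ref{lem:span} we only need $X[U]=0$, that is, $x_{uw}=0$ for distinct neighbours $u,w$ of $z$. Put $y_{uw}=a_{uz}x_{uw}a_{wz}=y_{wu}$. By \eqref{eq:edge},
\[
\sum_{w\in N(z)\setminus\{u\}}y_{uw}=a_{uz}b_{uz}=0\qquad\text{for each }u\in N(z).
\]
If $z$ has at most one neighbour, there is nothing to prove. If $N(z)=\{1,2\}$, the equations say that $y_{12}=0$. If $N(z)=\{1,2,3\}$, they say that
\[
y_{12}+y_{13}=y_{12}+y_{23}=y_{13}+y_{23}=0,
\]
so $y_{12}=y_{13}=y_{23}=0$. Since $a_{uz}a_{wz}\neq0$, we get $X[U]=0$.
\end{proof}

\section{A Further Example}\label{sec:further}

Koljan\v{c}i\'{c} and Oblak \cite[Section~3]{KO} proved that the unicyclic graphs of girth three in $\GG$ are exactly the graphs in the next example. The harder direction of their result also follows from the two lemmas.

\begin{example}
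Let $G$ be obtained from a triangle on $U=\{1,2,3\}$ by attaching at most one path to each vertex. Take $A\in\cS(G)$, $X\in\cX(A)$ and $B=XA$. Here $X[U]=0$ because $U$ is a clique.

Let $\{i,j,k\}=U$. If $j$ has no neighbour outside $U$, then $b_{ij}=b_{kj}=0$ by \eqref{eq:edge}. If $j$ has a neighbour $p\notin U$, then \eqref{eq:edge} and Lemma~\ref{lem:closed} give
\[
a_{ij}b_{ij}+a_{kj}b_{kj}=a_{pj}(x_{pi}a_{ij}+x_{pk}a_{kj})=a_{pj}b_{pj}=0.
\]
So any two of the numbers $a_{12}b_{12}$, $a_{13}b_{13}$, $a_{23}b_{23}$ add up to zero, and all three vanish. The remaining edges lie on pendant paths, so $B\in\cX(A)$. By Lemma~\ref{lem:span}, $G\in\GG$.
\end{example}

\end{document}
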